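\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Cannibal Dark Matter at Unitarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the lightest particle of a gapped hidden sector has a large scattering length, cannibalism outlives chemical equilibrium. Three-body reactions keep heating the sector, whose temperature falls as $a^{-4/3}$ during radiation domination, and they can keep replenishing dark matter. We obtain the relic density left by 2-to-2 annihilations in this new phase in closed form. The boost of the annihilation rate grows as $(M/m)^{1/3}$, where $M$ is the Planck mass and $m$ is the gap. The corresponding power is at most $1/6$ in the known phases of Cannibal Dark Matter, and $1/4$ for catalyzed annihilation. We show that three-body unitarity forbids a larger power, for any initial entropy of the hidden sector and any lifetime of its lightest state.
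\end{abstract}

\maketitle

\noindent {\bf Motivations.---}The annihilation rate of thermal Dark Matter (DM) sets the target for indirect detection. For a Weakly Interacting Massive Particle (WIMP), the observed abundance fixes this rate near $\sigma_0=3\times10^{-26}\,{\rm cm^3\,s^{-1}}$. The target moves if DM belongs to a dark sector whose temperature, $T_d$, differs from the temperature $T_\gamma$ of the Standard Model (SM).

Suppose that the Lightest Dark sector Particle (LDP), $\phi$, has a mass $m$. For $T_d<m$, the reaction $\phi\phi\phi\to\phi\phi$ turns rest mass into heat, a process known as cannibalism~\cite{Carlson}. Pappadopulo, Ruderman, and Trevisan~\cite{PRT} placed a heavier stable state $\chi$ in such a sector, with its abundance set by $\chi\chi\to\phi\phi$. Their main result is that this Cannibal DM freezes out late, and so needs a boosted cross section $\sigma\equiv\langle\sigma v\rangle$. Here we ask how large the boost can be.

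We measure the boost by
\be\label{eq:B}
B\equiv 4hM m_\chi\,\sigma\, Y_\chi ,\qquad h\equiv\pi\sqrt{g_*/90},
\ee
where $Y_\chi$ is the final ratio of DM number to SM entropy, $M=2.4\times10^{18}$~GeV, and $g_*$ counts SM degrees of freedom. The observed abundance, $m_\chi Y_\chi=0.44$~eV, requires $\sigma\propto B$. Sudden freeze-out at $T_\gamma=T_f$ gives $B=m_\chi/T_f$, which is about 20 for a WIMP.

Earlier mechanisms are easily compared in these terms. Write the rate of three-body events as $Kn^3$, with $n$ the LDP density and $K\sim m^{-5}$ constant. Let $f=mn/\rho$ be the share of the total energy density carried by $\phi$ at freeze-out. At fixed $f$, couplings, and $r\equiv m/m_\chi<1$, there are two known cases, up to logarithms:
\begin{enumerate}\setlength\itemsep{0em}
\item In the cannibal phase of Ref.~\cite{PRT}, and in the chemical and one way phases of Ref.~\cite{FPRT}, DM decouples no later than the epoch $Kn^2\sim H$. Then $(m/T_f)^6\lesssim f^2Km^4M$, so $B\lesssim(M/m)^{1/6}$.
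\item In the catalyzed annihilation of Xing and Zhu~\cite{XZ}, a fraction $b$ of three-body events are $\phi\phi\phi\to\chi\chi$. These replenish DM until $\sigma bKn^3\sim H^2$. In a decoupled sector this gives $(m/T_f)^8\sim f^3b\sigma Km^5M^2$, so $B\sim(M/m)^{1/4}$.
\end{enumerate}

Unitarity allows $K$ to grow as $T_d^{-2}$, and bosons with a large scattering length realize this growth~\cite{BHKP,Rem}. We show that it leads to a new phase, {\it unitary cannibalism}, in which
\be\label{eq:main}
B=1.43\,P^{1/12}f^{5/12}\,B_0 ,
\ee
where $P\le1$ is a three-body absorption probability and
\be\label{eq:B0}
B_0\equiv\frac{(g_*\,b\,\sigma m^2)^{1/4}}{r}\left(\frac{M}{m}\right)^{1/3}.
\ee
We also show that $B\le3.44\,B_0$ at large $M/m$, for every three-body rate below the unitarity limit. The power $1/3$ is therefore optimal. These statements concern a constant $s$-wave $\sigma$ and a fixed mass splitting. Degenerate co-decaying sectors~\cite{DKN} and velocity-enhanced DM annihilation~\cite{IMY} lie outside this class.

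Several ingredients are borrowed. The replenishing reaction is that of Ref.~\cite{XZ}, and was noted in Ref.~\cite{FPRT}. The three-body rate comes from Efimov physics in cold atoms~\cite{Efimov,BH,BHKP,Rem}, which Ref.~\cite{BKL} applied to the formation of DM bound states. Unitarity limits on 3-to-2 rates~\cite{BM,HT} and resonant 3-to-2 rates~\cite{CL} have been studied for the case where the cannibal is itself the DM\@. Heating after freeze-out is known from semi-annihilation~\cite{KKKS}. To our knowledge, the thermal history, relic density, and upper bound derived below are new.

We first solve for the temperature of the dark sector. We then add DM and find its abundance, derive the upper bound, and turn to phenomenology.

\vspace{.3cm}
\noindent {\bf Cannibalism at unitarity.---}Unitary cannibalism occurs under three conditions:
\begin{enumerate}\setlength\itemsep{0em}
\item The dark sector is gapped, decoupled from the SM, and in kinetic equilibrium with itself.
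\item The LDP is a real scalar with 3-to-2 reactions and no two-body bound state.
\item Its scattering length, $a_s<0$, and interaction range, $r_e$, obey $r_e\ll(mT_d)^{-1/2}\ll|a_s|$.
\end{enumerate}
We write the net number of three-body events per unit volume and time as
\be\label{eq:R}
R=\frac{\kappa P(T_d)}{T_d^2}\,n^2(n-n_{\rm eq}),\qquad \kappa\equiv\frac{12\sqrt3\,\pi^2}{m^3},
\ee
with $n_{\rm eq}=(mT_d/2\pi)^{3/2}e^{-m/T_d}$. Detailed balance fixes the inverse term, so this equation simply defines $P$. A constant $K$ corresponds to $P\propto T_d^2$.

We use one result from few-body physics, Eq.~(4) of Ref.~\cite{Rem}. For identical bosons with zero-range interactions and negative or infinite $a_s$,
\be\label{eq:P}
P=\int_0^\infty\!\frac{dE}{T_d}\,e^{-E/T_d}\,
\frac{(1-e^{-4\eta_*})(1-|s_{11}|^2)}{|1+(kR_0)^{-2is_0}e^{-2\eta_*}s_{11}|^2}\le1 .
\ee
Here $k^2=mE$, $s_0=1.00624$, and $s_{11}$ is a universal function of $ka_s$. (The loss coefficient of Ref.~\cite{Rem} counts three atoms per event, and equals $3\kappa P/T_d^2$.) Short-distance physics enters only through a length $R_0$ and an inelasticity $\eta_*$. The formula therefore applies to 3-to-2 annihilation, which takes place at distances of order $1/m$. The limit $P\le1$ expresses unitarity in the single channel that reaches short distances.

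For $|a_s|\to\infty$, one has $|s_{11}|=e^{-\pi s_0}=0.042$~\cite{Rem}. Then $P$ equals the constant $1-e^{-4\eta_*}$ to within a factor
\be\label{eq:q}
q=\frac{1+|s_{11}|}{1-|s_{11}|}<1.09 .
\ee
We treat $P$ as constant below some fixed value of $T_d/m$, and bound the effect of $q$ later.

The LDP has energy density $mn+\frac32nT_d$, pressure $nT_d$, and width $\Gamma$. Number balance and energy conservation give
\begin{align}
\dot n+3Hn&=-R-\Gamma n,\label{eq:n}\\
\dot T_d+2HT_d&=\left(T_d+\tfrac23m\right)R/n.\label{eq:T}
\end{align}
Consider times $t\ll1/\Gamma$, and define $w\equiv T_d^3/n^2$. The Hubble rate cancels from its evolution,
\be\label{eq:w}
\dot w=\kappa P\,(2m+5T_d)\left(1-n_{\rm eq}/n\right).
\ee
At late times the right side tends to a constant. The comoving number $N\equiv na^3$ then freezes, while
\be\label{eq:attractor}
T_d=T_u\equiv\left(2\kappa P\,m\,n^2\,t\right)^{1/3},\qquad \frac{R}{n}=\frac{T_u}{2mt}.
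\ee
The relative corrections are of order
\be\label{eq:delta}
\delta\equiv(T_u/m)\log(mt).
\ee
This holds for any mixture of radiation and matter, that is, for $1/2\le Ht\le2/3$.

To verify the error estimate, start from chemical equilibrium at a temperature below $m$. The ratio
\be\label{eq:ratio}
n_{\rm eq}/n=(m/2\pi)^{3/2}\,w^{1/2}\,e^{-m/T_d}
\ee
cannot rise through 1, because at that point $w$ is stationary and $T_d$ is falling. Hence $R\ge0$, $w$ grows, $N$ decreases, and $T_d$ stays below its initial value. Eq.~(\ref{eq:w}) now gives $w=O(\kappa mt)$, or $T_d=O(T_u)$. Since $T_u$ falls at least as fast as $a^{-4/3}$, Eq.~(\ref{eq:T}) implies
\be
\log\frac{N(t)}{N(\infty)}=\int_t^\infty\!\frac Rn\,dt'
\le\frac3m\int_t^\infty\! HT_d\,dt'=O\!\left(\frac{T_u}{m}\right).
\ee
By Eq.~(\ref{eq:ratio}), $n_{\rm eq}/n\le C(mt)^{1/2}e^{-m/CT_u}$ for some constant $C$. This is negligible after the time $t_0$ at which $\delta$ drops below a small fixed number. Integrating Eq.~(\ref{eq:w}) gives $w=2\kappa Pmt$, with relative errors $O(t_0/t)$ and $O(\int_{t_0}^tT_u\,dt'/mt)$. With $N$ constant, $T_u$ falls no faster than $1/t$, so both errors are $O(\delta)$.

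Eq.~(\ref{eq:attractor}) means that
\be\label{eq:scaling}
T_d\propto
\begin{cases}
a^{-4/3}&(\rho_{\rm SM}\gg\rho_d)\\
a^{-3/2}&(\rho_{\rm SM}\ll\rho_d).
\end{cases}
\ee
This lies between equilibrium cannibalism, $T_d\sim1/\log a$, and the free cooling, $T_d\propto a^{-2}$, that follows it when $K$ is constant. Cooling raises the three-body rate, which reheats the gas. Only a fraction $\sim T_d/m$ of the particles is eaten per Hubble time, but this supplies an order one part of the thermal energy.

The initial conditions survive only through the frozen yield $Y_\phi\equiv n/s_{\rm SM}$, which we use as a free parameter. At leading logarithm $Y_\phi\approx1/(\xi x_c)$. Here $\xi=s_{\rm SM}/s_d$ is the initial entropy ratio of Ref.~\cite{PRT}, and $x_c$ is the value of $m/T_d$ at chemical decoupling.

\vspace{.3cm}
\noindent {\bf Freeze-out of DM.---}We add a self-conjugate DM particle with
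\be\label{eq:window}
2/3<r<2/\sqrt5 .
\ee
The lower limit opens $\phi\phi\phi\to\chi\chi$. The upper limit is for simplicity: a fast $\phi$ from a 3-to-2 event has $s=5m^2$ when it strikes a $\phi$ at rest, and so cannot make a DM pair. The branching fraction $b$ is fixed at short distances, and is constant near threshold.

The DM density obeys
\be\label{eq:chi}
\dot n_\chi+3Hn_\chi=-\sigma n_\chi^2+2bR+\ldots
\ee
The dots stand for endothermic reactions, such as $\phi\phi\to\chi\chi$ and $\chi\chi\to\phi\phi\phi$. They carry factors $e^{-\Delta/T_d}$, with $\Delta\ge\min(2m_\chi-2m,\,3m-2m_\chi)$, multiplied by powers of $mt$ and $m/T_d$. They are negligible for $\delta\ll1$.

We work at leading order in $b\ll1$, where Eqs.~(\ref{eq:n}) and (\ref{eq:T}) are unchanged. Indeed, $\phi\phi\phi\to\chi\chi\to\phi\phi$ has the same net effect as $\phi\phi\phi\to\phi\phi$. The back-reaction is thus proportional to $\sigma n_\chi^2-2bR$, which is $O(bR)$ through freeze-out. We hold $g_*$ constant. There are two regimes, according to which sector drives the expansion.

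When the SM dominates, $H=hT_\gamma^2/M=1/2t$ and $s_{\rm SM}=4h^2T_\gamma^3$. Production balances annihilation at the density
\be\label{eq:nq}
n_q=\left(\frac{2bR}{\sigma}\right)^{1/2}=\left(\frac{b\,n\,T_u}{\sigma\,m\,t}\right)^{1/2}\propto a^{-19/6}.
\ee
This is barely faster than dilution, and should be compared with $a^{-9/2}$ for catalyzed annihilation~\cite{XZ}. Define $t_f$ by $\sigma n_q=H$. The yield $Y_f=n_q/s_{\rm SM}$ at that time satisfies
\be\label{eq:Yf}
Y_f=\frac{1}{4hM\sigma T_f}=2b\,Y_\phi\,\frac{T_u(t_f)}{m}.
\ee
In terms of $z=a_f/a$ and $y=n_\chi/(s_{\rm SM}Y_f)$, Eq.~(\ref{eq:chi}) has no parameters left,
\be\label{eq:riccati}
dy/dz=y^2-z^{1/3}.
\ee

The standard substitution $y=-\psi'/\psi$ gives $\psi''=z^{1/3}\psi$, which is solved by modified Bessel functions,
\be
\psi=\sqrt z\left[K_{3/7}(v)+c\,I_{3/7}(v)\right],\qquad v=\tfrac67z^{7/6}.
\ee
Impose any initial abundance at an early time, $v_0\gg1$. The extreme choices $y=\infty$ and $y=0$ give $c=-K_{3/7}/I_{3/7}$ and $c=K_{4/7}/I_{-4/7}$, evaluated at $v_0$. All other solutions lie between these two, so $c=O(e^{-2v_0})$ and the initial abundance is forgotten. At small $v$,
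\be
K_\nu(v)\propto\frac{(v/2)^{-\nu}}{\Gamma(1-\nu)}-\frac{(v/2)^{\nu}}{\Gamma(1+\nu)}+O(v^{2-\nu}),
\ee
so the final abundance is
\be\label{eq:C}
\frac{Y_\chi}{Y_f}=\nu^{2\nu}\,\frac{\Gamma(1-\nu)}{\Gamma(1+\nu)}\bigg|_{\nu=3/7}=0.851 .
\ee
For constant $K$, the same steps apply with $z^3$ in place of $z^{1/3}$, and give $\nu=1/5$ and $Y_\chi/Y_f=0.666$.

It remains to solve Eq.~(\ref{eq:Yf}). In terms of $f$,
\be\label{eq:f}
Y_\phi=\frac{3fT_f}{4m},\qquad T_u(t_f)=hT_f^2\left(\frac{9\kappa Pf^2M}{m}\right)^{1/3},
\ee
and therefore
\be\label{eq:Tf}
\frac{m^4}{T_f^4}=6\left(108\sqrt3\,\pi^2Pf^5\right)^{1/3}h^2\,b\,\sigma m^2\left(\frac Mm\right)^{4/3}.
\ee
Since $B=0.851\,m_\chi/T_f$, this is Eq.~(\ref{eq:main}). Eliminating $f$ in favor of $Y_\phi$ gives the relic density,
\be\label{eq:relic}
Y_\chi=\frac{1.93}{g_*^{1/14}}\left[\frac{P\,b^3\,Y_\phi^5}{(\sigma m^2)^4}\,\frac{m^3}{M^3}\right]^{1/7}.
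\ee
The abundance scales as $\sigma^{-4/7}$ at fixed $b$, and the exponential sensitivity to $r$ found in Ref.~\cite{PRT} is absent.

The errors are controlled because solutions of Eq.~(\ref{eq:chi}) increase with the source. Multiplying the source by a constant $\lambda$ multiplies $Y_\chi$ by $\lambda^{3/7}$. A source known to within a factor $\lambda$ therefore fixes $Y_\chi$ to within $\lambda^{3/7}$. Starting the solution at $v_0=\log(1/\delta_f)$, with $\delta_f=\delta(t_f)$, shows that the corrections to Eq.~(\ref{eq:attractor}) change $Y_\chi$ by a fraction $O(\delta_f\log^2\delta_f)$. The modulation in Eq.~(\ref{eq:q}) changes $R\propto P/w^{2/3}$ by at most $q^{5/3}$. It changes $Y_\chi$ by at most $q^{5/7}$, which is under 7\%.

The LDP must eventually decay. Decays alter the source by a fraction $O(\min[1,\Gamma t])$, while the yield injected after time $t$ is $O((t_f/t)^{2/3})\,Y_f$. Their relative effect is thus $O((\Gamma t_f)^{2/3})$. The energy fraction in $\phi$ peaks at $O(f/\sqrt{\Gamma t_f})$. Eqs.~(\ref{eq:main}) and (\ref{eq:relic}) therefore hold, with no dilution, for
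\be\label{eq:life}
f^2\ll\Gamma t_f\ll1 .
\ee

When $\phi$ dominates instead, $nt^2=4M^2/3m$, and Eqs.~(\ref{eq:attractor}) and (\ref{eq:nq}) make $X_q\equiv n_q/n$ independent of time. The ratio $X=n_\chi/n$ obeys $\dot X=-\sigma n(X^2-X_q^2)$. If $\sigma n_qt\gg1$ when this regime begins, $X$ is driven exponentially close to the fixed point
\be\label{eq:fixed}
\frac{n_\chi}{n}=\left(18\sqrt3\,\pi^2P\right)^{1/6}\left(\frac{b}{\sigma m^2}\right)^{1/2}\left(\frac mM\right)^{1/3},
\ee
and stays there until $\phi$ decays. This ratio depends neither on $\xi$ nor on the time of freeze-out.

\vspace{.3cm}
\noindent {\bf The largest boost.---}Could a different thermal history do better? One might let the sector cool and then release a late burst of three-body reactions, let $\phi$ dominate, or let it decay during freeze-out. We now show that such choices gain at most a constant factor.

Consider Eqs.~(\ref{eq:n}), (\ref{eq:T}), and (\ref{eq:chi}) with an arbitrary function $P(T_d)\le1$, any $\xi$, and any width $\Gamma>0$ into SM radiation. The Universe contains only the SM and the dark sector, and $T_d<m$ once the total density is below $\rho_i$, a fixed fraction of $m^4$. Then, as $M/m\to\infty$ at fixed $r$, $b$, and $\sigma m^2$,
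\be\label{eq:bound}
B\le3.44\,B_0 .
\ee
The strategy is to pick a time $t_1$, and to bound separately the DM that survives from before $t_1$ and the DM made afterwards.

Define $\theta$ by $\rho=3h^2\theta^4$, so that $H=h\theta^2/M$. The total pressure lies between 0 and $\rho/3$, so $a\theta$ never decreases and $\rho a^3$ never increases. Let $\theta_*$ be the value of $T_f$ in Eq.~(\ref{eq:Tf}) for $f=P=1$. We choose $t_1$ such that $\theta_1=\theta_*/\beta$, with $\beta$ a constant to be fixed below.

{\it (i) Endothermic reactions are negligible after $t_1$.} For $u\equiv a^2T_d$, Eqs.~(\ref{eq:R}) and (\ref{eq:T}) give
\be\label{eq:u}
du^3/dt\le(2m+3T_d)\,\kappa N^2 .
\ee
We insert $n\le\rho/m$ and $dt=\sqrt3M\rho^{-1/2}d\log a$, and use that $\rho a^4$ never decreases. This gives
\be
T_d^3\le m^3\left(\frac{\rho}{\rho_i}\right)^{3/2}+\frac{5\kappa M}{\sqrt3\,m}\,\rho^{3/2}\log\frac{\rho_i}{\rho}.
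\ee
At $t_1$ the bound on $T_d/m$ is of order $[(m/M)\log(M/m)]^{1/3}$, and afterwards it falls as a power of $\rho$. Every term with a Boltzmann factor then has a time integral smaller than any power of $m/M$, and we drop these terms. For $t>t_1$ it follows that $N\le N_1$, that $u$ increases, and that $3T_d$ can be neglected in Eq.~(\ref{eq:u}).

{\it (ii) Annihilation limits the surviving DM.} Let $S$ be the final comoving entropy of the SM, and $\hat s\equiv S/a^3$. All the energy ends up in radiation, so $S=4h^2\lim(a\theta)^3$, and $\hat s\ge4h^2\theta^3$ at all times. Normalizing densities to $\hat s$ accounts exactly for dilution. Eq.~(\ref{eq:chi}) implies
\be\label{eq:super}
\frac{n_\chi}{\hat s}\le\left[\sigma\int_{t_1}^t\hat s\,dt'\right]^{-1}+2b\int_{t_1}^t\frac{R}{\hat s}\,dt' .
\ee
To see this, call the right side $\bar Y$. It is infinite at $t_1$ and satisfies $d\bar Y/dt\ge-\sigma\hat s\bar Y^2+2bR/\hat s$, so no solution can cross it. Using $\theta\ge\theta_1a_1/a$,
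\be\label{eq:ann}
\int_{t_1}^\infty\hat s\,dt\ge4hM\int_{a_1}^\infty\theta\,\frac{da}{a}\ge4hM\theta_1 .
\ee

{\it (iii) Heating limits the new DM.} Let $\alpha=a/a_1$. Since $H\ge H_1/\alpha^2$, we have $t-t_1\le(\alpha^2-1)/2H_1$. Integrating Eq.~(\ref{eq:u}), with $(u-u_1)^3\le u^3-u_1^3$ and $n_1\le\rho_1/m$, gives
\be
u-u_1\le a_1^2\,\bar T\,(\alpha^2-1)^{1/3},\quad
\bar T\equiv h\theta_1^2\left(\frac{9\kappa M}{m}\right)^{1/3}.
\ee
Each event releases an energy $m$, so $R/n\le3\dot u/(2ma^2)$ by Eq.~(\ref{eq:T}). An integration by parts yields
\be\label{eq:events}
\int_{t_1}^\infty\frac Rn\,dt\le\frac{3\bar T}{m}\int_1^\infty\frac{(\alpha^2-1)^{1/3}}{\alpha^3}\,d\alpha=\frac{\pi}{\sqrt3}\,\frac{\bar T}{m}.
\ee
This holds however the events are distributed in time.

We now insert Eqs.~(\ref{eq:ann}) and (\ref{eq:events}) into Eq.~(\ref{eq:super}), and use $n/\hat s\le N_1/S\le3\theta_1/4m$:
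\be
\begin{split}
Y_\chi&\le\frac{1}{4hM\sigma\theta_1}+\frac{\pi}{\sqrt3}\,2b\,\frac{3\theta_1}{4m}\,\frac{\bar T}{m}\\
&=\frac{1}{4hM\sigma\theta_*}\left(\beta+\frac{\pi}{\sqrt3\,\beta^3}\right).
\end{split}
\ee
The second line follows from Eqs.~(\ref{eq:Yf}) and (\ref{eq:f}) at $f=P=1$. The bracket is smallest at $\beta^4=\sqrt3\,\pi$, where it equals $4\beta/3<2.04$. Hence $B\le2.04\,m_\chi/\theta_*$, which is Eq.~(\ref{eq:bound}).

Unitary cannibalism, with $f$ and $\Gamma t_f$ held fixed in the range of Eq.~(\ref{eq:life}), reaches this bound up to a factor independent of $M/m$, $b$, and $\sigma m^2$. If further resonances were tuned to open $k$ three-body channels, so that $P\le k$, the bound would grow only by $k^{1/12}$.

\vspace{.3cm}
\noindent {\bf Phenomenology.---}At the observed abundance, Eq.~(\ref{eq:bound}) becomes a ceiling on the annihilation rate,
\be\label{eq:ceiling}
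\sigma\lesssim6\times10^{-21}\,\frac{\rm cm^3}{\rm s}
\left(\frac{b}{g_*r^4}\right)^{1/3}\left(\frac{m}{\rm GeV}\right)^{2/9}.
\ee
Two-body unitarity and nucleosynthesis can impose stronger limits in parts of the parameter space.

As an example, take $m=200$~GeV, $m_\chi=250$~GeV, $b=0.03$, $P\approx1$, $g_*=10.75$, and $Y_\phi=1.2\times10^{-7}$. Eq.~(\ref{eq:relic}) gives the observed abundance for $\sigma m^2\approx0.12$, or
\be
\sigma\approx3.5\times10^{-23}\,{\rm cm^3\,s^{-1}}\approx10^3\,\sigma_0 .
\ee
Freeze-out occurs at $T_f\approx15$~MeV, with $T_d/m\approx3\times10^{-4}$, $f\approx2\times10^{-3}$, and $\delta_f\approx0.02$. For comparison, keep the masses, $b$, $\sigma$, and $Y_\phi$, but make $K$ constant. With $K=0.04/m^5$, the value in the model of Ref.~\cite{PRT} at unit quartic coupling, catalyzed annihilation leaves about 180 times too little DM\@. It still falls short by a factor of 8 at the perturbativity limit used there, $K=(4\pi)^5/m^5$.

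If $\phi\to\gamma\gamma$, this example is far above the Fermi limits~\cite{Fermi}. For visible decays, Eq.~(\ref{eq:relic}) therefore extends the reach of indirect detection to sectors that hold a very small share of the entropy. The gamma-ray limits do not apply if $\phi$ decays to dark radiation. In that case the radiation carries a fraction $\frac{\sqrt\pi}{2}f(\Gamma t_f)^{-1/2}$ of the energy density. A lifetime of $100\,t_f\approx0.3$~s then gives $\Delta N_{\rm eff}\approx0.1$.

Our assumption of kinetic equilibrium can be checked on the solution. Slow LDPs scatter with the unitary cross section $8\pi/k^2$, at a rate of order $(T_d/m)(mt)^{1/2}H$. This is about $10^9H$ in the example. The fast $\phi$ and $\chi$ particles made in reactions slow down by scattering on the $\phi$ gas. By Eq.~(\ref{eq:Yf}), their collision rate at freeze-out is
\be
\frac{n\,(\sigma v)_{\rm el}}{H}=\frac{m}{2bT_d}\,\frac{(\sigma v)_{\rm el}}{\sigma}.
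\ee
The first factor is $6\times10^4$ in the example, and grows as $(M/m)^{1/3}$. Four-body reactions, including the formation of Efimov trimers, cost an extra power of the phase space density. By Eq.~(\ref{eq:attractor}), this density is $[\pi/(3\sqrt3Pmt)]^{1/2}\sim10^{-12}$.

The mechanism does require a tuning, $m|a_s|\gg(m/T_d)^{1/2}$, which means $m|a_s|\gg60$ in the example. For scale, neutron-proton scattering in the spin singlet channel has $m|a_s|\approx110$~\cite{BH}. One way to arrange a large $a_s$ is to couple $\phi^2$ to a second scalar with mass just above $2m$. This is a Feshbach resonance, for which the Efimov regime sets in at momenta below the inverse effective range~\cite{Petrov}.

\vspace{.3cm}
\noindent {\bf Outlook.---}A large scattering length gives Cannibal DM a phase in which three-body heating continues without chemical equilibrium. Its temperature, Eq.~(\ref{eq:attractor}), and relic density, Eqs.~(\ref{eq:relic}) and (\ref{eq:fixed}), have closed forms. Its boost grows with the largest power of $M/m$ that three-body unitarity allows.

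These results are derived for a homogeneous gas in kinetic equilibrium, at leading order in $b$ and with constant $g_*$. We have treated $a_s$, $\eta_*$, and $b$ as low-energy constants, and computing them in a confining or Feshbach model is a natural next step. We have also not determined the best constant in Eq.~(\ref{eq:bound}). Finally, the slow cooling in Eq.~(\ref{eq:scaling}) keeps the sound speed of the LDP high for longer, and its effect on small-scale structure deserves study.

\end{document}
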